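\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newcommand{\eps}{\epsilon}
\newcommand{\lev}{\mathrm{lev}}

\title{Optimal Near Isometric Terminal Structures\\ for Doubling Metrics and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,d)$ be an $n$-point metric of doubling dimension $D$, with a set $K$ of $k$ terminals. Elkin and Neiman showed how to turn a metric structure of distortion $1+\eps$ and size $s(\cdot)$ into one that preserves the distances in $K\times X$ up to $1+O(\eps)$ and has size $s(k\cdot\eps^{-O(D)})+1$. We find the optimal factor by which such a reduction multiplies $k$, and we remove the assumption that $X$ is doubling. For every fixed $D$:
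\begin{itemize}
\item The optimal factor is $\Theta(\eps^{-D}\log(1/\eps))$.
\item In the worst case, the sparsest spanner with stretch $1+\eps$ on $K\times X$ has
\[n-1+\Theta\big(k\cdot\min\{n,\ \eps^{-D}\log\min\{1/\eps,\,2n/k\}\}\big)\]
edges. This holds over the whole range of $n$, $k$ and $\eps$.
\item If only $K$ is doubling, the reduction is still possible for embeddings, labels, oracles and emulators, and the optimal factor is $2^{\Theta(\eps^{-D}\log(1/\eps))}$.
\end{itemize}
We also characterize the families of metrics for which the factor can be made independent of $k$. They include all weighted graphs that exclude a fixed minor, where the factor is polynomial in $1/\eps$.
\end{abstract}

\section{Introduction}

A {\em terminal} metric structure for a metric $(X,d)$ and a set $K\subseteq X$ has to approximate only the distances between a terminal and an arbitrary point. In return, its cost should depend mainly on $k=|K|$ and not on $n=|X|$. Elkin, Filtser and Neiman \cite{EFN17} gave a general way to obtain such structures, which loses a constant factor in the distortion.

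For doubling metrics, Elkin and Neiman \cite{EN18} avoided this loss. Their main theorem enlarges $K$ to a set $Y$, builds any known structure on $Y$, and hangs every remaining point on a single point of $Y$. The distortion on $K\times X$ is then $1+O(\eps)$. We call such a set $Y$ a {\em core}. If $X$ has doubling constant $\lambda=2^D$, their bound is $|Y|\le k\lambda^{5\lceil\log(1/\eps)\rceil}$, roughly $k\eps^{-5D}$ (their proof gives roughly $k\eps^{-4D}$). Putting an all-pairs spanner on $Y$ yields a terminal spanner with $n+k\eps^{-O(D)}$ edges. To our knowledge these are the best bounds known.

This paper answers two questions about that theorem: how large must a core be, and is the doubling assumption needed? Up to a factor $\lambda^{O(1)}$, the answer to the first is $k\eps^{-D}\log(1/\eps)$ (Theorem~\ref{thm:main}). In particular the logarithm cannot be removed. We also give a terminal spanner with the optimal number of edges beyond those of a spanning tree (Theorem~\ref{thm:spanner}). For $k=n$ this is the known all-pairs bound. As $k$ decreases, the cost per terminal grows like $\eps^{-D}\log(2n/k)$, until it reaches $\eps^{-D}\log(1/\eps)$.

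As for the second question, \cite{EN18} treated several specific structures when only $K$ is doubling, and proved that spanners with $n+o(n)$ edges do not exist in this setting. We show that the general reduction nevertheless survives, provided that a point may be hung with weight zero. Embeddings, labels, oracles and emulators all allow this. The core still has size linear in $k$, but the constant is exponentially larger, and necessarily so (Theorem~\ref{thm:onlyK}). For spanners in this setting, we close the gap between the bounds of about $n\eps^{-D}$ and $n\eps^{-2D}$ left in \cite{EN18} (Theorem~\ref{thm:onlyKspanner}).

Finally, we drop doubling altogether. Linear size cores exist exactly when, at each single scale, the number of approximate distance vectors to a set of terminals is linear in the size of the set (Theorem~\ref{thm:char}). A class of graphs with arbitrary edge weights has this property if and only if it excludes a minor (Theorem~\ref{thm:minor}). For instance, planar graphs have terminal $(1+\eps)$-emulators with $n+k\cdot\mathrm{poly}(1/\eps)$ edges.

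Our lower bounds concern cores and spanners. We do not claim that the label sizes or dimensions obtained from the reduction are optimal, nor that the exponent for minor-free graphs is.

{\bf Related Work:}
For Euclidean metrics, the terminal dimension reduction of \cite{EN18} has been superseded by \cite{MMMR18,NN19}, the latter achieving dimension $O(\eps^{-2}\log k)$ with no doubling assumption. Prioritized labelings and embeddings are compared in \cite{FGK20}. Clustering in metrics of which only a part is doubling was recently studied in \cite{DHP26}.

The net-tree spanner \cite{GGN06,CGMZ16,HM06} has $O(n\eps^{-D})$ edges. La et al.\ \cite{LLS25} proved that this is optimal, and that a maximum degree of $\Omega(\eps^{-D}\log(1/\eps))$ may be necessary. Our spanner is a variant of the net-tree spanner, and our lower bounds build on their ultrametric and their argument for forcing edges.

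For unweighted minor-free graphs, a linear bound on the number of distance vectors of bounded radius is due to \cite{RSS19}, and Joret and Rambaud \cite{JR24} made its dependence on the radius polynomial. We carry the argument of \cite{JR24} over to weighted graphs, using the metric weak coloring numbers of Bourneuf and Pilipczuk \cite{BP25}.

\subsection{Technical Overview}

The construction of \cite{EN18} partitions all of $X$ at every scale. We look at each point $x$ only at the scale of $d(x,K)$. If, at this scale, the terminals near $x$ look like one isolated point, then $x$ is hung on that point. Otherwise $x$ is charged to a net point of $K$ that has another net point nearby. A telescoping argument shows that there are only $O(k\log(1/\eps))$ such net points over all scales, {\em in every metric}.

What remains is a problem at a single scale, namely to choose representatives for the points charged to these net points. If $X$ is doubling we take a net. If only $K$ is doubling we group the points by their rounded distances to the terminals. In minor-free graphs we do the same, but count the groups for all the net points of one scale together.

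For the lower bounds, we surround a small set by $\log(1/\eps)$ clouds of $\eps^{-D}$ points each, at geometrically increasing distances.

\section{Preliminaries}

\subsection{Metric Structures and Doubling Metrics}

All metrics in our statements are finite, and logarithms are in base 2. A structure (an embedding, a distance oracle, a labeling, or a graph) defines a distance estimate $\hat d$. A {\em terminal $(1+\eps)$-spanner} is a graph on $X$ in which each edge $\{x,y\}$ has weight $d(x,y)$, and $d\le\hat d\le(1+\eps)d$ on $K\times X$. A {\em terminal emulator} has the same guarantee on $K\times X$, but may use extra vertices and arbitrary non-negative weights.

A metric has {\em doubling constant} (at most) $\lambda$ if every ball can be covered by $\lambda$ balls of half the radius. Here $\lambda\ge2$ is an integer, and $D=\log\lambda$. Repeated halving gives the standard packing bound \cite{GKL03}.

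\begin{claim}\label{clm:pack}
Let $0<\delta\le\Delta$. In a metric with doubling constant $\lambda$, a set of diameter at most $\Delta$ whose pairwise distances exceed $\delta$ has at most $\lambda^{\lceil\log(2\Delta/\delta)\rceil}$ points.
\end{claim}

Unless stated otherwise, $O(\cdot)$ hides absolute constants. We write $\lambda^{\pm O(1)}$ for a factor between $\lambda^{-C}$ and $\lambda^{C}$, with $C$ absolute. Throughout the paper $0<\eps\le1/4$, and
\[
b=\lceil\log(1/\eps)\rceil+5~,\qquad \eta=2^{-b}~.
\]
Thus $\eps/64<\eta\le\eps/32$, $b=O(\log(1/\eps))$ and $\lambda^b\le\lambda^6\eps^{-D}$.

\subsection{Nets of the Terminals}

Fix a terminal, called the root. For integers $i$ with $2^i\ge\mathrm{diam}(K)$, let $N_i$ consist of the root. For smaller $i$, let $N_i\supseteq N_{i+1}$ be a maximal subset of $K$ whose pairwise distances exceed $2^i$. Every terminal is within distance $2^i$ of $N_i$.

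A point of $N_i$ is {\em active at scale $i$} if another point of $N_i$ lies within distance $2^{i+2b}$ of it. Let $A_i$ be the set of these points.

\begin{claim}\label{clm:active}
In every metric, $\sum_i|A_i|\le(4b+2)k$.
\end{claim}
\begin{proof}
Let $N'=N_{i+2b+1}$. For each $q\in A_i\cap N'$ choose another point of $N_i$ within distance $2^{i+2b}$ of $q$. Distances in $N'$ exceed $2\cdot2^{i+2b}$, so the chosen points are distinct and lie outside $N'$. Hence $|A_i|\le2|N_i\setminus N_{i+2b+1}|$. Each terminal belongs to $N_i\setminus N_{i+2b+1}$ for at most $2b+1$ values of $i$.
\end{proof}

\subsection{Extendable Structures and Cores}

Given a structure on $Y\subseteq X$, to {\em hang} a new point $x$ on $u\in Y$ with weight $w$ is to extend the structure, without changing $\hat d$ on $Y$, so that for all $v\in Y$
\[
\max\{w,\hat d(u,v)\}\le\hat d(x,v)\le w+\hat d(u,v)~.
\]
As in \cite{EN18}, size is measured per point, and hanging all of $X\setminus Y$ adds one unit. In a graph we add the edge $\{x,u\}$. In an oracle or a labeling, $x$ stores $w$ and refers to $u$. An embedding $f$ into $\ell_p$ receives one new coordinate, which is zero on $Y$, and $x$ is mapped to $(f(u),w)$.

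A type of structure is {\em extendable} \cite{EN18} if it allows hanging with $w=d(x,u)$. We call it {\em freely extendable} if it allows every $w\ge0$. Spanners are extendable. Embeddings into $\ell_p$, oracles, labelings and emulators are freely extendable.

A set $Y$ with $K\subseteq Y\subseteq X$ is an {\em $\eps$-core} of $(X,K)$ if each $x\in X$ has an {\em anchor} $u(x)\in Y$ and a weight $w(x)\ge0$ such that for all $v\in K$
\begin{equation}\label{eq:core}
w(x)+d(u(x),v)\le(1+\eps)d(x,v)\quad\text{and}\quad\max\{w(x),d(u(x),v)\}\ge(1-\eps)d(x,v)~.
\end{equation}
Points of $Y$ are their own anchors, with weight 0. The core is {\em exact} if $w(x)=d(x,u(x))$ for every $x$. Note that \eqref{eq:core} implies
\begin{equation}\label{eq:approx}
|w(x)+d(u(x),v)-d(x,v)|\le\eps\cdot d(x,v)~.
\end{equation}

Suppose that a structure on $Y$ satisfies $d\le\hat d\le(1+\eps)d$, and hang each $x\notin Y$ on its anchor. By \eqref{eq:core}, on $K\times X$ we get $(1-\eps)d\le\hat d\le(1+\eps)^2d$. This proves the following, where $s$ is a non-decreasing function.

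\begin{claim}\label{clm:reduction}
Let $Y$ be an $\eps$-core that admits a structure of distortion $1+\eps$ and size $s(|Y|)$. If the structure is freely extendable, or if it is extendable and $Y$ is exact, then $X$ admits a structure of size $s(|Y|)+1$ with distortion $1+O(\eps)$ on $K\times X$.
\end{claim}

\section{Optimal Terminal Structures for Doubling Metrics}

We begin with the optimal form of the main theorem of \cite{EN18}.

\begin{theorem}\label{thm:main}
If $X$ has doubling constant $\lambda$, then $(X,K)$ has an exact $\eps$-core of size at most
\[
k'=\lambda^{O(1)}\cdot k\,\eps^{-D}\log(1/\eps)~.
\]
Hence, if every $Y\subseteq X$ has an extendable structure of distortion $1+\eps$ and size $s(|Y|)$, then $X$ has one of size $s(k')+1$ with distortion $1+O(\eps)$ on $K\times X$.

Conversely, for all $\lambda$, $\eps$ and $2\le k\le n$, there is an instance in which every exact $\eps$-core has at least $\min\{n,\ \lambda^{-O(1)}k\,\eps^{-D}\log(1/\eps)\}$ points.
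\end{theorem}

Claim~\ref{clm:free} below shows that non-exact cores do no better. For spanners, placing an all-pairs spanner on the core would cost another factor of $\eps^{-D}$, which the next theorem avoids.

\begin{theorem}\label{thm:spanner}
Let $2\le k\le n$, $n\ge4$, and $\Lambda=\log\min\{1/\eps,\,2n/k\}$. In the worst case over $n$-point metrics with doubling constant $\lambda$ and $k$ terminals, the sparsest terminal $(1+\eps)$-spanner has
\[
n-1+\lambda^{\pm O(1)}\cdot k\cdot\min\{n,\ \eps^{-D}\Lambda\}\quad\text{edges.}
\]
\end{theorem}

\subsection{Construction}\label{sec:construction}

\subsubsection{Quiet and Busy Points}
This step makes no assumption on the metric. The {\em scale} of $x\in X\setminus K$ is the integer $i$ with $2^{i+b}<d(x,K)\le2^{i+b+1}$. Let $p(x)$ be a point of $N_i$ nearest to $x$. Writing $r=2^i$ and $p=p(x)$, we have
\begin{equation}\label{eq:scale}
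d(x,p)\le3r/\eta~,\qquad\text{and}\qquad r<\eta\cdot d(x,v)\quad\text{for all }v\in K~.
\end{equation}
Call $x$ {\em busy} if $p\in A_i$, and {\em quiet} otherwise. Let $X_i$ be the set of busy points of scale $i$. In all our cores, a quiet point $x$ has anchor $p(x)$ and weight $d(x,p(x))$.

\subsubsection{Choosing the Core}
Now let $X$ be doubling. For each $i$, take a maximal set $Y_i\subseteq X_i$ whose pairwise distances exceed $2^i$, and let $Y=K\cup\bigcup_iY_i$. A point $x\in X_i$ is anchored at a nearest point of $Y_i$, with weight equal to their distance.

\subsection{Analysis}

We use the following consequence of the triangle inequality. If
\begin{equation}\label{eq:min}
\min\{d(x,u),d(u,v)\}\le\gamma\cdot d(x,v)~,
\end{equation}
then the larger of the two distances is within $\gamma\, d(x,v)$ of $d(x,v)$. So \eqref{eq:core} holds for $v$, with anchor $u$, weight $d(x,u)$, and $2\gamma$ in place of $\eps$.

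Let $x,i,r,p$ be as in \eqref{eq:scale}. For a terminal $v$, let $q(v)$ be a point of $N_i$ nearest to $v$. Say that $v$ is {\em far} from $x$ if $d(p,q(v))>r/\eta^2$. In that case $d(x,v)\ge r/\eta^2-r-3r/\eta\ge r/(2\eta^2)$, that is,
\begin{equation}\label{eq:far}
r/\eta\le2\eta\cdot d(x,v)~.
\end{equation}

\begin{lemma}\label{lem:quiet}
In every metric, quiet points satisfy \eqref{eq:core} with $12\eta$ in place of $\eps$.
\end{lemma}
\begin{proof}
Let $x$ be quiet and $v\in K$. If $q(v)=p$, then $d(p,v)\le r\le\eta\, d(x,v)$. Otherwise $v$ is far, because $p$ is not active, and then $d(x,p)\le6\eta\, d(x,v)$ by \eqref{eq:scale} and \eqref{eq:far}. In both cases \eqref{eq:min} holds with $u=p$ and $\gamma=6\eta$.
\end{proof}

A busy point is within distance $r\le\eta\, d(x,v)$ of its anchor, so it satisfies \eqref{eq:min} too. Thus $Y$ is an exact $12\eta$-core. For each $p\in A_i$, the points $y\in Y_i$ with $p(y)=p$ form a set of diameter at most $6r/\eta$, so there are at most $\lambda^{b+4}$ of them by Claim~\ref{clm:pack}. Claim~\ref{clm:active} now gives
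\begin{equation}\label{eq:size}
|Y|\le k+(4b+2)k\lambda^{b+4}~.
\end{equation}
Together with Claim~\ref{clm:reduction}, this proves the upper bound in Theorem~\ref{thm:main}.

\subsection{The Spanner}\label{sec:spanner}

Let $K\subseteq Y\subseteq X$. Suppose that we have sets $W_i\subseteq Y\setminus K$, with $W_{i+1}\subseteq W_i$ and $W_i=\emptyset$ for large $i$, such that every point of $Y$ is within distance $2^{i+1}$ of $M_i=N_i\cup W_i$. Let $\lev(y)$ be the largest $i$ with $y\in M_i$; the root has level $\infty$. Define a graph $H$ on $Y$ with two kinds of edges.
\begin{enumerate}
\item {\em Parent edges.} A point $y$ of finite level $t$ is joined to a nearest point of $M_{t+1}$, or of $N_{t+1}$ if $y\in K$. This edge has length at most $2^{t+2}$.
\item {\em Cross edges.} Distinct points $y\in Y$ and $v\in K$ are joined if $d(y,v)\le2^{b+2+\min\{\lev(y),\lev(v)\}}$.
\end{enumerate}

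\begin{lemma}\label{lem:stretch}
For all $y\in Y$ and $v\in K$, $d_H(y,v)\le(1+16\eta)d(y,v)$.
\end{lemma}
\begin{proof}
For $y\ne v$, choose $i$ with $2^{i+b}<d(y,v)\le2^{i+b+1}$. Follow parent edges from $y$ and from $v$ until first reaching points $y'$ and $v'$ of level at least $i$. Levels increase strictly along the way, so each of the two paths has length at most $\sum_{t<i}2^{t+2}=2^{i+2}$. Now $v'\in K$ and $0<d(y',v')\le d(y,v)+2^{i+3}\le2^{i+b+2}$, so $\{y',v'\}$ is a cross edge. The resulting path has length at most $d(y,v)+2^{i+4}\le(1+16\eta)d(y,v)$.
\end{proof}

We now prove the upper bound in Theorem~\ref{thm:spanner}. Let $Y$ be the core of Section~\ref{sec:construction}. Let $W_i\supseteq W_{i+1}$ be a maximal subset of $\{y\in Y: d(y,K)>2^i\}$ whose pairwise distances exceed $2^i$. Each point of $Y$ is within $2^i$ of $W_i\cup K$, hence within $2^{i+1}$ of $M_i$. Also, distances in $M_i$ exceed $2^i$.

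Build $H$, and join each $x\notin Y$ to its anchor. The stretch on $K\times X$ is at most $(1+16\eta)(1+12\eta)\le1+\eps$. There are $n-1$ parent and anchor edges in total. To count the cross edges $\{y,v\}$, put $j=\min\{b,\lceil\log(n/k)\rceil\}$, so that $j+1=O(\Lambda)$.
\begin{itemize}
\item If $\lev(y)\ge\lev(v)-j$, charge the edge to $v$. Here $y\in M_i\cap B(v,2^{i+b+2})$ for one of the $j+1$ values $i\in[\lev(v)-j,\lev(v)]$. By Claim~\ref{clm:pack}, $v$ is charged at most $(j+1)\lambda^{b+4}$ times.
\item Otherwise, charge the edge to $y$. With $i=\lev(y)$ we have $v\in N_{i+j}\cap B(y,2^{i+b+2})$, so $y$ is charged at most $\lambda^{b-j+4}$ times.
\end{itemize}
Hence there are at most $k(j+1)\lambda^{b+4}+|Y|\lambda^{b-j+4}$ cross edges. If $j<b$, then $|Y|\lambda^{-j}\le n2^{-j}\le k$. If $j=b$, we bound $|Y|$ by \eqref{eq:size}. Either way the count is at most $\lambda^{O(1)}k\eps^{-D}\Lambda$. The other term of the minimum comes from the spanner that has all the edges incident on $K$.

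\subsection{Lower Bounds}\label{sec:lower}

Let $U$ be the set of sequences $(z_\ell)_{\ell\in\mathbb Z}$ over $\{0,\dots,\lambda-1\}$ with finitely many non-zero entries. For $z\neq z'$ let $d(z,z')=2^{\max\{\ell\,:\,z_\ell\ne z'_\ell\}}$. This is an ultrametric. Every subset of $U$ has doubling constant $\lambda$: if $2^\ell\le2r<2^{\ell+1}$, then coordinate $\ell$ splits a ball of radius $2r$ into at most $\lambda$ sets of diameter at most $r$.

For integers $1\le g<\beta$, the {\em gadget} consists of the following sets.
\begin{itemize}
\item The {\em hub}: the $\lambda^g$ sequences supported on coordinates $1,\dots,g$.
\item For each $g<\ell\le\beta$, the {\em cloud} $C_\ell$: the $\lambda^{\beta-1}$ sequences supported on coordinates $\ell-\beta+1,\dots,\ell$ with $z_\ell=1$.
\end{itemize}
Our instances are made of subsets of copies of the gadget, where different copies are told apart by the coordinates above $\beta$. To reach given values of $n$ and $k$ we add {\em padding} points, each in a copy of its own.

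Let $\nu(z)$ be the distance from $z$ to the nearest other point of the instance. For a hub point $z$ and a point $y\in C_\ell$ of the same copy,
\begin{equation}\label{eq:rigid}
d(z,y)=2^\ell\qquad\text{and}\qquad\min\{\nu(z),\nu(y)\}\ge2^{\ell-\beta+1}~.
\end{equation}

\begin{claim}\label{clm:forced}
Let $\beta=\lfloor\log(1/\eps)\rfloor$, and let $z,y$ be as in \eqref{eq:rigid}. If one of them is a terminal, then every terminal $(1+\eps)$-spanner contains the edge $\{z,y\}$.
\end{claim}
\begin{proof}
In an ultrametric, every path from $z$ to $y$ has an edge of length at least $d(z,y)$. If the path has two or more edges, then its first or its last edge is a different one. By \eqref{eq:rigid} that edge has length at least $2^{1-\beta}d(z,y)>\eps\, d(z,y)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\beta=\lfloor\log(1/\eps)\rfloor$ and $g=1$. A copy has $Q=(\beta-1)\lambda^{\beta-1}\ge\eps^{-D}\log(1/\eps)/(3\lambda^2)$ cloud points. Take $\lfloor k/2\rfloor$ copies with two hub terminals each, and $\min\{n-k,\lfloor k/2\rfloor Q\}$ cloud points in total. An exact core $Y$ yields a terminal $(1+\eps)$-spanner, namely a clique on $Y$ plus the anchor edges, in which all points outside $Y$ are leaves. By Claim~\ref{clm:forced} no cloud point is a leaf. So $|Y|\ge\min\{n,\ k+\lfloor k/2\rfloor Q\}$.
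\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:spanner}]
Let $\beta=\lfloor\log(1/\eps)\rfloor$ and $T=\max\{1,\lfloor\Lambda/(2D)\rfloor\}$. Then $\Lambda/(4D)\le T\le\beta-1$ and $\lambda^T\le\lambda2^{\Lambda/2}$. Put $g=\beta-T$, so that there are $T$ clouds, and set
\[
k_0=\min\{k,\lfloor n/2\rfloor\},\quad m=\min\{k_0,\lambda^g\},\quad t=\lfloor k_0/m\rfloor,\quad q=\min\{T\lambda^{\beta-1},\lfloor(n-k_0)/t\rfloor\}~.
\]
We have $m,q\ge2$, $k_0\ge k/3$, $k_0/2\le tm\le k_0$ and $t(m+q)\le n$. Take $t$ copies, each with $m$ hub points and $q$ cloud points, and pad to $n$ points. The terminals are the hub points and any $k-tm$ other points.

A terminal spanner is connected, and by Claim~\ref{clm:forced} it contains $t$ vertex-disjoint copies of $K_{m,q}$. So it has at least $n-1+t(m-1)(q-1)\ge n-1+tmq/4$ edges.

If $q=T\lambda^{\beta-1}$, then $tmq\ge k\eps^{-D}\Lambda/(24D\lambda^2)$. Otherwise $q\ge n/(4t)$, so $tmq\ge mn/4$. If $m=k_0$, this is at least $kn/12$. If $m=\lambda^g$, we use $n\ge k2^{\Lambda-1}$ to get
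\[
mn\ \ge\ \frac{\eps^{-D}}{\lambda^22^{\Lambda/2}}\cdot k2^{\Lambda-1}\ \ge\ \frac{k\eps^{-D}\Lambda}{4\lambda^2}~.\qedhere
\]
\end{proof}

To handle cores with arbitrary weights we need another argument. If $x$ and $x'$ share an anchor, then four applications of \eqref{eq:approx} give, for all $v,v'\in K$,
\begin{equation}\label{eq:share}
|d(x,v)-d(x',v)-d(x,v')+d(x',v')|\le\eps\big(d(x,v)+d(x',v)+d(x,v')+d(x',v')\big)~.
\end{equation}
In particular, consider two copies at distance $M$, with $x,v$ in one and $x',v'$ in the other. If $d(x,v),d(x',v')\le M/2$, then the left side is at least $M$ and the right side is at most $3\eps M$. So $x$ and $x'$ have different anchors. This remark will apply to all points from different copies in the two proofs that use \eqref{eq:share}.

\begin{claim}\label{clm:free}
For $\eps\le2^{-30}$ and $k\ge\lambda^3$, there is a metric with doubling constant $\lambda$ and $k$ terminals in which every $\eps$-core, exact or not, has at least $\lambda^{-O(1)}k\eps^{-D}\log(1/\eps)$ points.
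\end{claim}
\begin{proof}
Let $\beta=\lfloor\log(1/\eps)\rfloor-3$ and $g=3$. Take $\lfloor k/\lambda^3\rfloor$ copies whose hub points are terminals, and keep only the clouds $C_\ell$ with $\ell$ even and $6\le\ell\le\beta/2$. Each copy has at least $\beta/8$ such clouds. It suffices to perturb the metric so that all cloud points have different anchors.

In each hub, name $2\lambda+2$ of the terminals $v_0$, $v_1$ and $v_{a,s}$, for $0\le a<\lambda$ and $s\in\{0,1\}$. For $y\in C_\ell$ and $0\le e\le\beta-2$, let $y^{e}$ be coordinate $\ell-\beta+1+e$ of $y$. Put $E=\lfloor\beta/2\rfloor$. Within each copy, increase $d(y,v_1)$ by $2^{\ell-\beta}$, and increase $d(y,v_{a,s})$ by
\[
2^{\ell-\beta}\sum_{e\,:\,\lfloor e/E\rfloor=s,\ y^e=a}2^{e\bmod E}~.
\]
Every increase is at most 1.

{\em The result is a metric.} We need only check $d(y,v)\le d(y,z)+d(z,v)$ for an increased pair $(y,v)$. Suppose that $z$ is in the cloud of $y$, and $e$ is the largest index with $y^e\ne z^e$. Then the increases for $y$ and $z$ differ by at most $2^{\ell-\beta+e+1}=d(y,z)$. For any other third point $z$, both distances on the right were at least 2, so the ultrametric had slack at least 2.

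{\em The doubling constant is still $\lambda$.} Let $2^\ell\le2r<2^{\ell+1}$. A ball of radius $2r$ lies inside the unperturbed ball, which we split by coordinate $\ell$ as before. An increased distance within a part is at most $2^{\ell-2}+1\le r$, unless it involves a cloud $C_{\ell-1}$. In that case there is no cloud $C_\ell$. The ball then splits into $C_{\ell-1}$ and the rest, and both have diameter at most $r$.

{\em The anchors are different.} Let $y\in C_\ell$ and $y'\in C_{\ell'}$ be distinct points of one copy, with $\ell\le\ell'$. Apply \eqref{eq:share} with $v'=v_0$. If $\ell<\ell'$ take $v=v_1$. If $\ell=\ell'$, take a terminal $v=v_{a,s}$ for which the two sums differ; one exists by uniqueness of binary expansions. The left side is at least $\frac342^{\ell'-\beta}\ge6\eps2^{\ell'}$, while the right side is at most $5\eps2^{\ell'}$.
\end{proof}

\section{When only the terminals are doubling}

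In this section $(K,d)$ has doubling constant $\lambda$, and $X$ is arbitrary.

\begin{theorem}\label{thm:onlyK}
There is a number $F=2^{\lambda^{O(1)}\eps^{-D}\log(1/\eps)}$ such that $(X,K)$ has an $\eps$-core with at most $Fk$ points and doubling constant at most $F$. Hence every freely extendable structure of distortion $1+\eps$ and size $s(\cdot)$ for metrics of doubling constant $F$ has a terminal counterpart for $X$, of distortion $1+O(\eps)$ and size $s(Fk)+1$.

Conversely, for $\eps\le2^{-8}$ and $k\ge\eps^{-D}\log(1/\eps)$, there is an instance in which every $\eps$-core has at least $k\cdot2^{\lambda^{-O(1)}\eps^{-D}\log(1/\eps)}$ points.
\end{theorem}

\begin{theorem}\label{thm:onlyKspanner}
For $n\ge2k$, in the worst case the sparsest terminal $(1+\eps)$-spanner has $\lambda^{\pm O(1)}\cdot n\cdot\min\{k,\ \eps^{-D}\log(1/\eps)\}$ edges.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:onlyK}}

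Quiet points are covered by Lemma~\ref{lem:quiet}. Fix $i$ and $p\in A_i$, and let $r=2^i$. For $0\le t\le b$ put
\[
r_t=2^tr~,\qquad T_t=\{q\in N_{i+t}: d(p,q)\le6r_t/\eta\}~.
\]
By Claim~\ref{clm:pack}, $|T_t|\le\lambda^{b+5}$. The {\em signature} of a point $x\in X_i$ with $p(x)=p$ is the list of the numbers $\lfloor d(x,q)/r_t\rfloor$, for all $t$ and all $q\in T_t$. For each signature that occurs, add one point $y$ having it to the core. Anchor all the points with this signature at $y$, with weight 0.

{\bf Distortion:}
Let $x$ be anchored at $y$, and let $v\in K$. We show that $|d(x,v)-d(y,v)|\le6\eta\, d(x,v)$, which gives \eqref{eq:core}. Let $t\le b$ be the largest index with $r_t<\eta\, d(x,v)$; it exists by \eqref{eq:scale}. If $t=b$, then $d(x,y)\le6r/\eta=6r_b\le6\eta\, d(x,v)$, and we are done.

Otherwise $d(x,v)\le2r_t/\eta$. Take $q\in N_{i+t}$ with $d(q,v)\le r_t$. Then $d(p,q)\le3r/\eta+2r_t/\eta+r_t\le6r_t/\eta$, so $q\in T_t$. Since the signatures agree, $|d(x,q)-d(y,q)|\le r_t$. Therefore $|d(x,v)-d(y,v)|\le3r_t\le3\eta\, d(x,v)$.

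{\bf Size:}
We reveal a signature from $t=b$ down to $t=0$, as in the classical count of Lipschitz functions \cite{KT59}. For $q\in T_b$, the distance $d(x,q)$ is within $3r/\eta=3r_b$ of $d(p,q)$. For $t<b$ and $q\in T_t$, there is $q'\in N_{i+t+1}$ within $2r_t$ of $q$. This point lies in $T_{t+1}$, and its entry confines $d(x,q')$ to an interval of length $2r_t$. In both cases $d(x,q)$ is confined to an interval of length $6r_t$, so its entry has at most 7 possible values. There are thus at most $F_0=7^{(b+1)\lambda^{b+5}}$ signatures. By Claim~\ref{clm:active}, the core $Y$ has at most $k+(4b+2)kF_0$ points.

{\bf Doubling constant:}
It suffices to bound the size of a set $A\subseteq Y$ of diameter at most $4\rho$ whose pairwise distances exceed $\rho$. Consider first the points of $A$ within $\rho/4$ of $K$. Their nearest terminals are more than $\rho/2$ apart and have diameter at most $4.5\rho$, so there are at most $\lambda^5$ such points.

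For the other points of $A$, the values $d(y,K)$ lie within a factor 17 of each other, so at most 6 scales occur. For such a scale $i$ we have $\rho<8\cdot2^{i+b}$. The corresponding points $p(y)\in N_i$ therefore form a set of diameter at most $38\cdot2^{i+b}$, which has at most $\lambda^{b+7}$ elements. Hence $|A|\le\lambda^5+6\lambda^{b+7}F_0$. This completes the upper bound.

\subsubsection{Lower Bound}\label{sec:lowerK}
We use the gadget with $g=1$, and {\em enlarge the hub} by letting coordinate 1 of a non-terminal hub point be any integer. The space remains an ultrametric, \eqref{eq:rigid} and Claim~\ref{clm:forced} remain valid, and the terminals remain in $U$.

Let $\beta=\lfloor\log(1/\eps)\rfloor-2$ and $\theta=2^{1-\beta}\ge8\eps$. Let $Q=(\beta-1)\lambda^{\beta-1}$ and $q=\min\{k-1,Q\}$. Take $\lfloor k/(q+1)\rfloor$ copies. Each has $q$ cloud terminals, one hub terminal $v_0$, and a non-terminal hub point $x_\sigma$ for every $\sigma\in\{0,1\}^q$, whose entries are indexed by the cloud terminals. For each cloud terminal $v$ of the copy, multiply $d(x_\sigma,v)$ by $1+\theta\sigma_v$.

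By \eqref{eq:rigid}, each distance $d(x,v)$ grows by at most $\min\{\nu(x),\nu(v)\}$. For any third point $z$, the new distance is thus at most $\max\{d(x,z),d(z,v)\}+\min\{d(x,z),d(z,v)\}$. So the triangle inequality is preserved. Distances within $K$ are unchanged.

Suppose that $\sigma$ and $\tau$ differ at $v\in C_\ell$, and apply \eqref{eq:share} to $x_\sigma,x_\tau,v,v_0$. The left side is $\theta2^\ell\ge8\eps2^\ell$. The right side is $\eps((2+\theta)2^\ell+4)\le4\eps2^\ell$. So all the points $x_\sigma$ have different anchors, and every $\eps$-core satisfies
\begin{equation}\label{eq:exp}
|Y|\ge\lfloor k/(q+1)\rfloor\cdot2^q~.
\end{equation}
Under the assumptions of the theorem, $q=Q\ge\max\{160,\ \eps^{-D}\log(1/\eps)/(2\lambda^4)\}$. The right side of \eqref{eq:exp} is then at least $k2^{Q/2}$. \qed

\subsection{Proof of Theorem~\ref{thm:onlyKspanner}}

Apply the construction of Section~\ref{sec:spanner} with $Y=X$ and $W_i=\{y: d(y,K)>2^i\}$. By Lemma~\ref{lem:stretch} the stretch is at most $1+\eps$. Charge each cross edge between two terminals to an endpoint of smaller or equal level. Each terminal is charged at most $\lambda^{b+4}$ times.

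Now let $\{y,v\}$ be a cross edge with $y\notin K$, and let $i=\min\{\lev(y),\lev(v)\}$. Since $2^{\lev(y)}<d(y,v)\le2^{i+b+2}$, there are at most $b+2$ possible values of $i$ for a given $y$. For each of them, $v$ is among the at most $\lambda^{b+4}$ points of $N_i\cap B(y,2^{i+b+2})$. The spanner therefore has at most $n+n(b+2)\lambda^{b+4}$ edges. The upper bound $nk$ is trivial.

For the lower bound, take one copy of the gadget with $g=1$ and $\beta=\lfloor\log(1/\eps)\rfloor$. Put all $n-k$ non-terminals in its enlarged hub, and $q=\min\{k,(\beta-1)\lambda^{\beta-1}\}$ terminals in its clouds. Claim~\ref{clm:forced} forces $(n-k)q\ge nq/2$ edges. \qed

\section{When nothing is doubling}

Let $(X,d)$ be any metric and let $0<\delta<1$. The {\em profile number} $\pi(\delta)$ of $(X,K)$ is the least number with the following property. For every non-empty $S\subseteq K$ and every $R>0$, the set $X$ can be partitioned into at most $\pi(\delta)|S|$ classes, so that any $x,y$ in the same class satisfy
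\begin{equation}\label{eq:profile}
|\min\{d(x,v),R\}-\min\{d(y,v),R\}|\le\delta R\qquad\text{for all }v\in S~.
\end{equation}
Note that $\pi\ge1$, and that $\pi$ is non-increasing. Let $\kappa(\eps)$ be the least number such that, for every non-empty $S\subseteq K$, the pair $(X,S)$ has an $\eps$-core of size at most $\kappa(\eps)|S|$.

\begin{theorem}\label{thm:char}
For every metric and every set of terminals,
\[
\frac\eps2\cdot\pi(3\eps)\ \le\ \kappa(\eps)\ \le\ O(\log(1/\eps))\cdot\pi(\eps^2/2^{13})~.
\]
\end{theorem}

Thus a family of instances, closed under shrinking $K$, has cores of size $O_\eps(k)$ for every $\eps$ if and only if its profile number is bounded for every $\delta$. In the next theorem, $X$ is the vertex set of a connected graph with positive edge weights, and $d$ is the shortest path metric.

\begin{theorem}\label{thm:minor}
If the graph excludes $K_h$ as a minor, then $(X,K)$ has an $\eps$-core of size $k\cdot(1/\eps)^{O(h^2)}$.

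Conversely, let $\eps\le2^{-8}$ and $k\ge2$. In any class of connected graphs that excludes no fixed minor, there are a graph, edge weights and $k$ terminals for which every $\eps$-core has at least $2^{k-1}$ points.
\end{theorem}

\begin{corollary}
Suppose that $K$ is doubling and $X$ is arbitrary, or that $X$ is a weighted $K_h$-minor-free graph. Then there are
\begin{enumerate}
\item a terminal emulator with stretch $1+\eps$ and $n+O(k)$ edges, and
\item a terminal distance oracle with stretch $1+\eps$, $2n+O(k)$ words and query time $O(1)$.
\end{enumerate}
The hidden constants depend only on $\eps$ and on $\lambda$ or $h$. For planar graphs they are polynomial in $1/\eps$.
\end{corollary}
\begin{proof}
Each point stores its anchor and weight, or receives one edge. After rescaling $\eps$ and the estimates, it suffices to have an emulator and a constant time oracle of size $O(|Y|)$ for the core $Y$. In the first case $Y$ is doubling, and both are provided by \cite{HM06}.

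In the second case, by \cite{CCL24} there are $2^{h^{O(h)}/\eps}$ trees containing $X$, none of which contracts a distance, such that every distance is preserved up to $1+\eps$ in one of them. For planar graphs $O(\eps^{-3}\log(1/\eps))$ trees suffice \cite{CCL23}. As in those papers, prune each tree to $O(|Y|)$ vertices while keeping the distances on $Y$. Gluing the trees along $Y$ gives the emulator, and lowest common ancestor queries give the oracle.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}

{\bf Upper Bound:}
Shrinking $K$ does not increase $\pi$, so it suffices to build a core for $K$ itself. Quiet points are covered by Lemma~\ref{lem:quiet}. Fix a scale $i$ with $A_i\ne\emptyset$, and let $r=2^i$. Partition $X$ as in \eqref{eq:profile}, with $S=A_i$, $R=2r/\eta^2$ and $\delta=\eta^2/2$, so that $\delta R=r$. From each class that meets $X_i$, add one point $y\in X_i$ to the core. Anchor the points of $X_i$ in that class at $y$, with weight 0. By Claim~\ref{clm:active}, the core has at most $k+(4b+2)k\,\pi(\eta^2/2)$ points, and $\eta^2/2>\eps^2/2^{13}$.

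Let $x\in X_i$ be anchored at $y$, and let $p=p(x)$. Consider any $q\in N_i$ with $d(p,q)\le r/\eta^2$. It is active, because either $q=p$, or $p$ is another net point close to it. Also $d(x,q)\le r/\eta^2+3r/\eta<R-r$. So \eqref{eq:profile} gives
\begin{equation}\label{eq:close}
|d(x,q)-d(y,q)|\le r~.
\end{equation}
If $v\in K$ is not far from $x$, then \eqref{eq:close} with $q=q(v)$ gives $|d(x,v)-d(y,v)|\le3r\le3\eta\, d(x,v)$. If $v$ is far, then \eqref{eq:close} with $q=p$, together with \eqref{eq:scale} and \eqref{eq:far}, gives
\[
|d(x,v)-d(y,v)|\le d(x,y)\le2d(x,p)+r\le7r/\eta\le14\eta\, d(x,v)~.
\]
In both cases \eqref{eq:core} holds.

{\bf Lower Bound:}
Given $S$ and $R$, take an $\eps$-core $Y$ of $(X,S)$. Classify each $x$ by $u(x)$ and $\lfloor\min\{w(x),R\}/(\eps R)\rfloor$. There are at most $2|Y|/\eps$ classes. For $v\in S$, by \eqref{eq:approx} the value $\min\{d(x,v),R\}$ is within $\eps R$ of $\min\{w(x)+d(u(x),v),R\}$. The latter varies by at most $\eps R$ over a class. So \eqref{eq:profile} holds with $\delta=3\eps$. \qed

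\subsection{Proof of Theorem~\ref{thm:minor}}

Consider a partition of the vertices with a total order $\preceq$ on its parts. A part $Z'$ is {\em weakly $r$-reachable} from a part $Z$ if some path of length at most $r$ joins a vertex of $Z$ to a vertex of $Z'$, and meets only parts that are $\succeq Z'$.

\begin{lemma}[Bourneuf and Pilipczuk \cite{BP25}]\label{lem:wcol}
For every weighted $K_h$-minor-free graph and every $\rho>0$, there is an ordered partition into parts that induce subgraphs of diameter at most $\rho$, with the following property. For all $r>\rho$, the number of parts weakly $r$-reachable from any given part is at most
\[
\binom{h-2+2\lceil4hr/\rho\rceil}{h-1}\cdot(12+8r/\rho)\cdot(h-1)~.
\]
\end{lemma}
For $r\ge2\rho$ this bound is $(r/\rho)^{O(h)}$. The next lemma is a form of the bound on the VC-dimension of balls \cite{CEV07,BT15}. We include a proof for weighted graphs.

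\begin{lemma}\label{lem:vc}
Given $M$ balls in a weighted $K_h$-minor-free graph, classify the vertices by the set of balls that contain them. There are at most $(M+1)^{h-1}$ classes.
\end{lemma}
\begin{proof}
By the Sauer--Shelah lemma, it suffices to rule out $h$ balls $B(c_a,\rho_a)$ for which all $2^h$ patterns of membership occur. Suppose that they exist, and let $\phi_a(z)=d(z,c_a)-\rho_a$. Put $z$ in $V_a$ if $a$ is the smallest index that minimizes $\phi_a(z)$.

Along a shortest path towards $c_a$, the function $\phi_a$ drops by exactly the distance traveled, and no other function drops by more. So if $z\in V_a$, the whole path from $z$ lies in $V_a$. A vertex that is in ball $a$ alone belongs to $V_a$. Hence $V_a$ is connected and contains $c_a$.

Now let $z$ be in the balls $a$ and $a'$ and in no other. On a shortest path from $z$ to $c_a$ we have $\phi_a<\phi_l$ for all $l\notin\{a,a'\}$, so the path stays in $V_a\cup V_{a'}$. The same holds for a shortest path to $c_{a'}$. Thus $V_a$ and $V_{a'}$ are adjacent, and the sets $V_a$ form a $K_h$ minor.
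\end{proof}

By Theorem~\ref{thm:char}, the upper bound follows once we show that $\pi(\delta)\le(1/\delta)^{O(h^2)}$ for $\delta\le1/2$. The argument follows \cite{JR24}, with parts in place of vertices. Fix $S$ and $R$, let $J=\lceil3/\delta\rceil$, and apply Lemma~\ref{lem:wcol} with $\rho=R/J$. Choose a vertex $c_Z$ in every part $Z$.

Let $\Gamma(Z)$ be the set of parts weakly $3R$-reachable from $Z$. Let $W(x)$ be the set of parts weakly $R$-reachable from the part of $x$. All these sets have size at most $c=J^{O(h)}$, so $\mathcal B=\bigcup_{v\in S}W(v)$ has size at most $c|S|$.

If $v\in S$ and $d(x,v)\le R$, let $Z_{xv}$ be the smallest part met by a fixed shortest path from $x$ to $v$. Then $Z_{xv}\in W(x)\cap\mathcal B$. So the vertices with $W(x)\cap\mathcal B=\emptyset$ are farther than $R$ from $S$, and they form one class.

For any other vertex $x$, let $Z(x)$ be the largest part in $W(x)\cap\mathcal B$. We claim that $Z_{xv}\in\Gamma(Z(x))$ whenever $Z_{xv}$ is defined. Indeed, walk from $Z(x)$ to the part of $x$ along a path witnessing $Z(x)\in W(x)$, then inside that part to $x$, and then along the shortest path to $Z_{xv}$. This walk has length at most $2R+\rho$, and it meets only parts $\succeq Z_{xv}$.

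Classify $x$ by $Z(x)$, and by which of the balls $B(c_{Z'},j\rho)$ contain it, for $Z'\in\Gamma(Z(x))$ and $1\le j\le J+1$. By Lemma~\ref{lem:vc}, the total number of classes is at most
\[
1+c|S|\cdot(c(J+1)+1)^{h-1}\le(1/\delta)^{O(h^2)}|S|~.
\]
To verify \eqref{eq:profile}, let $x$ and $y$ be in the same class, and let $v\in S$ have $d(x,v)\le R$. The vertex $z=c_{Z_{xv}}$ is within $\rho$ of a shortest path from $x$ to $v$. So $d(x,z)+d(z,v)\le d(x,v)+2\rho$ and $d(x,z)\le(J+1)\rho$. Since $x$ and $y$ lie in the same balls around $z$, we get $d(y,z)\le d(x,z)+\rho$. Therefore $d(y,v)\le d(x,v)+3\rho\le d(x,v)+\delta R$. It follows that $\min\{d(y,v),R\}\le\min\{d(x,v),R\}+\delta R$ for every $v\in S$, and \eqref{eq:profile} holds by symmetry.

For the converse, take the metric of Section~\ref{sec:lowerK} with $\lambda\ge k$. Then $q=k-1$, and $2^{k-1}$ of its points pairwise violate \eqref{eq:share}. Choose a graph in the class that has a clique minor with one branch set for each point of this metric. Give tiny weights to the edges inside branch sets. Give one edge between each pair of branch sets the corresponding distance, and give huge weights to all other edges. One vertex from each branch set then reproduces the metric with arbitrarily small error. The violations of \eqref{eq:share} are strict, so they persist, and these $2^{k-1}$ vertices need different anchors. \qed

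\end{document}
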